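\documentclass[12pt,a4paper,reqno]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Uh}{U_h(\g)}
\newcommand{\Ul}{U_h(\lf)}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sch}[2]{[\![#1,#2]\!]}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propn}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{One and two parameter invariant quantization of semisimple
coadjoint orbits from a linear equation}
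\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a semisimple coadjoint orbit of a complex simple Lie group with
Lie algebra $\g$. Donin, Gurevich and Shnider proved by obstruction theory
that almost every admissible Poisson bracket on $M$ has a quantization
invariant under the quantum group $\Uh$, and that on certain orbits one can
add a second parameter along the Kirillov-Kostant-Souriau bracket.

We give a short direct proof. The value of the product at one point of $M$ is
a geometric series which solves a linear equation, and associativity follows
from the Yang-Baxter equation. The $n$-th coefficient of the product is a
polynomial of degree at most $n$ in the bracket. Substitution in this one
series quantizes every admissible bracket and every admissible pair of
brackets, on all semisimple orbits.
\end{abstract}

\section{Introduction}

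Deformation quantization turns the functions on a phase space into a
noncommutative algebra whose commutator is, to first order, the Poisson
bracket \cite{BFFLS}. When a Lie group acts on the phase space, one wants the
new product to be invariant. The symmetry may be deformed too, and one then
asks for invariance under the Drinfeld-Jimbo quantum group $\Uh$. Deforming a
classically invariant quantization together with its symmetry leads to a
problem with two parameters.

For a semisimple orbit $M\subset\g^*$ these problems were studied by Donin,
Gurevich and Shnider \cite{DGS}, after symmetric spaces had been treated in
\cite{DS}. They showed that the bracket of a $\Uh$ invariant quantization is
$r_M+f$, where $r_M$ is the $r$-matrix bracket and $f$ is a $G$ invariant
bracket with
\begin{equation}\label{adm}
\sch{f}{f}=-\varphi_M,\qquad \varphi_M=\sch{r_M}{r_M}.
\end{equation}
Their main theorem \cite[Propositions 5.1 and 5.2]{DGS} has two parts. Almost
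every such bracket can be quantized. If $\g$ has type $D_n$ or $E_6$ and $f$
is compatible with the Kirillov-Kostant-Souriau (KKS) bracket, then the pair
has a two parameter quantization. The proof is by obstruction theory in
Drinfeld's monoidal category. It involves a secondary obstruction, a
computation of Poisson cohomology, and a case by case study of invariant
three-vectors. Donin \cite{Do} extended the cohomological method to all $f$
and to all compatible pairs, including those in type $A_n$.

A second approach uses representation theory. Invariant products were built
from parabolic Verma modules and the inverse Shapovalov form in \cite{DM} and
\cite{AL}. Enriquez and Etingof \cite{EE} quantized an analytically open set
of brackets by means of the Knizhnik-Zamolodchikov associator. Enriquez,
Etingof and Marshall \cite{EEM} reached a Zariski open set, using the
computation of the quantum Shapovalov pairing and a composition formula for
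dynamical twists. Mudrov \cite{M} expressed the product through the extremal
projector. Hoshino \cite{H1,H2} obtained families over the whole variety of
brackets by parabolic induction for deformed quantum enveloping algebras.

The aim of this paper is a short proof of the existence theorem, for all
brackets and all pairs as in \cite{Do}. Its input is the standard list of
properties of $\Uh$ and its $R$-matrix. It needs no associator, no Poisson
cohomology, no Verma modules and no distinction of cases.

The paper is arranged as follows. In Section 2 we note that an invariant
product is the same thing as its value $B$ at one point of $M$, and we recover
the form $r_M+f$ of its bracket.

In Section 3 we show that the solutions of (\ref{adm}) form the closure of an
open subset of a torus of dimension $\dim H^2(M)$. For completeness we also
reprove the classification of the orbits that carry a compatible pair,
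although the quantization does not use it.

In Section 4 we attach to the generic point $s$ of the torus a diagonal
operator $g$, and we solve the equation
\begin{equation}\label{intro}
B\,(g\ot1)\,R=B
\end{equation}
by a geometric series. The two ways of multiplying three functions give fixed
vectors of two operators. These operators commute by the Yang-Baxter equation,
and this forces the two vectors to agree.

The series has denominators $1-s^\beta$ for infinitely many weights $\beta$.
If one of the two functions is linear, only roots can occur as $\beta$.
In Section 5 we use associativity to extend this from linear functions to all
functions. It follows that the product is $\sum h^n\mu_n(f)$, with $\mu_n$
polynomial of degree at most $n$ in $f$. So it is defined for every $f$, and
for a bracket $v$ compatible with $f$ the series
\[
\mu_{t,h}=\sum_{n\ge0} h^n\mu_n\Bigl(f+\frac th\,v\Bigr)
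\]
contains no negative powers of $h$. This is the two parameter quantization
(Theorem \ref{main}).

Two remarks, on sources and on scope, close the introduction.

{\it Remark 1}. Equation (\ref{intro}) is a form of the linear equation of
Arnaudon, Buffenoir, Ragoucy and Roche \cite{ABRR} (see also \cite{JKOS}, and
\cite{EE} for a nonabelian base). The commutation of the two operators goes
back to \cite{ABRR}. Deriving a cocycle identity from commutation and
uniqueness is the method of Etingof, Schedler and Schiffmann \cite{ESS}. We
contribute two things. First, we pose the equation on distributions supported
at a point of $M$, where it takes the form (\ref{intro}) for every Levi
subgroup and no dynamical shifts occur. Second, we prove the degree bound by
the argument with linear functions. It replaces both the Shapovalov
determinant and a separate construction for two parameters.

{\it Remark 2}. We work with polynomial functions on a complex orbit. The
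coefficients of our products are bidifferential operators, so the same
products act on holomorphic functions and on smooth functions on a real form
of the orbit.

\section{Invariant quantizations and their Poisson brackets}

Let $G$ be a connected complex simple Lie group with Lie algebra $\g$. Fix a
Cartan subalgebra $\hh$, with roots $\Omega$, positive roots $\Omega^+$ and
simple roots $\Pi$. Choose root vectors with $(E_\alpha,E_{-\alpha})=1$ for
the Killing form. Let $\omega\in\g\ot\g$ be the tensor dual to this form, and
put
\[
r=\sum_{\alpha\in\Omega^+}E_\alpha\wedge E_{-\alpha},
\qquad x\wedge y=x\ot y-y\ot x .
\]

A semisimple orbit has the form $M=G/L$, where $L$ is connected and its Lie
algebra $\lf$ is generated by $\hh$ and the $E_{\pm\alpha}$ with $\alpha$ in a
subset $\Gamma\subset\Pi$. Let $o\in M$ be the base point, $\Omega_\Gamma$ the
set of roots of $\lf$, and $\Omega_M=\Omega\setminus\Omega_\Gamma$. We identify
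$T_oM$ with the span $\mm$ of the $E_\alpha$, $\alpha\in\Omega_M$. The lattice
$\Lambda=\Z\Pi/\Z\Gamma$ has rank $k=|\Pi\setminus\Gamma|$, which is well known
to equal $\dim H^2(M)$. The image in $\Lambda$ of a weight is called its
{\it degree}, and the degrees of the elements of $\Omega_M$ are called
{\it quasiroots}. We write $\beta\ge0$ if $\beta\in\Lambda$ is a sum of degrees
of simple roots.

We use the following standard facts about $\Uh$; see \cite{Dr} and
\cite[Chapters 6 and 8]{CP}. Here $\Delta_h$, $\varepsilon$ and $S$ are its
comultiplication, counit and antipode, and tensor products are completed.

\begin{itemize}
\item[(Q1)] There is an algebra isomorphism $\Uh\cong U(\g)[[h]]$ which is the
identity modulo $h$ and on $\hh$. The elements of $\hh$ are primitive, and
$S^{-2}(x)=\kappa x\kappa^{-1}$, where $\kappa=e^{hH}$ for some $H\in\hh$.
\item[(Q2)] There is an element
$R\in U_h(\mathfrak b_+)\ot U_h(\mathfrak b_-)$ of weight zero such that
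\begin{gather*}
R\,\Delta_h(x)=\Delta_h^{\op}(x)\,R,\qquad
(\varepsilon\ot\id)R=(\id\ot\varepsilon)R=1,\\
(\Delta_h\ot\id)R=R_{13}R_{23},\qquad(\id\ot\Delta_h)R=R_{13}R_{12},\\
R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12}.
\end{gather*}
We normalize $h$ so that $R=1+h(\omega+r)+O(h^2)$.
\end{itemize}

Let $\Ul$ be the Hopf subalgebra generated by $\hh$ and the Chevalley
generators indexed by $\Gamma$. Applying (Q1) to the simple factors of $\lf$,
we see that $\Ul$ is the image of a homomorphism
$U(\lf)[[h]]\to U(\g)[[h]]$ which equals the inclusion modulo $h$ and on $\hh$.
By Whitehead's first lemma, used order by order in $h$, this homomorphism is
conjugate to the inclusion by an element of weight zero congruent to $1$. So we
can and do choose the isomorphism in (Q1) so that $\Ul=U(\lf)[[h]]$. The same
lemma gives $F\equiv1\pmod h$ with $\Delta_h(x)=F\Delta(x)F^{-1}$, where
$\Delta$ is the usual comultiplication. The counit is the usual one, because
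$\g=[\g,\g]$.

Let $\A$ be the algebra of polynomial functions on $M$. The Lie algebra $\g$
acts on it by vector fields, and so $\Uh$ acts on $\A[[h]]$. A tensor
$w\in\g\ot\g$ defines a bidifferential operator $w_M$. A series
$\mu=\sum h^n\mu_n$ of bidifferential operators is {\it invariant} if
$x\mu=\mu\Delta_h(x)$ for all $x\in\Uh$, and similarly for any number of
arguments. It is a {\it quantization} if it is associative with unit $1$ and
$\mu_0(a,b)=ab$. Its Poisson bracket is $\mu_1(a,b)-\mu_1(b,a)$. Two parameter
quantizations are defined in the same way over $\C[[t,h]]$; they have one
bracket along $h$ and one along $t$.

Let $\delta$ be evaluation at $o$, and let $\D=\delta\,U(\g)$ be the space of
distributions supported at $o$. It is a {\it right} module, with
$(\xi x)(a)=\xi(xa)$, and $\delta x=\varepsilon(x)\delta$ for $x\in\Ul$. It is
graded by $\Lambda$: we let $\D_\beta$ consist of the $\delta u$ with $u$ of
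degree $\beta$. This is the subspace on which the center of $\lf$ acts with
weight $-\beta$.

By (Q2), $R$ is a sum of terms of degrees $(\beta,-\beta)$ with $\beta\ge0$.
The term $R^0$ of degree $(0,0)$ lies in $\Ul\ot\Ul$. The counit identities
therefore give
\begin{equation}\label{R0}
(\xi\ot\delta)R^0=\xi\ot\delta,\qquad(\delta\ot\xi)R^0=\delta\ot\xi,
\qquad\xi\in\D .
\end{equation}

\begin{lemma}\label{point}
a) An invariant operation $\nu$ with $\delta\nu=0$ is zero.

b) If $B\in(\D\ot\D)[[h]]$ satisfies $B\Delta_h(x)=\varepsilon(x)B$ for all
$x\in\Ul$, then $B=\delta\mu$ for a unique invariant series $\mu$ of
bidifferential operators.
\end{lemma}

\begin{proof}
a) Invariance gives $\delta u\nu=0$ for all $u\in U(\g)$. So every value of
$\nu$ has zero Taylor series at $o$.

b) The element $BF$ is $\lf$ invariant for the usual comultiplication.
Translating it by $G$, we get a series $\bar\mu$ of $G$ invariant
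bidifferential operators with $\delta\bar\mu=BF$. Take $\mu=\bar\mu F^{-1}$.
Uniqueness follows from a).
\end{proof}

\begin{propn}\label{form}
The Poisson bracket $p$ of an invariant quantization is $r_M+f$, where $f$ is
$G$ invariant.
\end{propn}

\begin{proof}
Let $\sigma$ be the flip of two factors. By (Q2) the operation
$\mu-\mu\sigma R$ is invariant. It equals $h(p-r_M-\omega_M)+O(h^2)$, so
$p-r_M-\omega_M$ is $G$ invariant. So is $\omega_M$.
\end{proof}

Let $X$ be the set of $G$ invariant bivector fields $f$ for which $r_M+f$ is
Poisson. An invariant field has zero Schouten bracket with $r_M$, so $X$ is the
set of solutions of (\ref{adm}).

\begin{rem}\label{pencil}
Suppose that an invariant two parameter quantization has brackets $r_M+f$ along
$h$ and $v$ along $t$. Setting $t=\tau h$ shows that $f+\tau v\in X$ for all
$\tau\in\C$. For $f\in X$ and $v$ invariant, this is equivalent to
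$\sch fv=\sch vv=0$.
\end{rem}

\section{Brackets and pairs of brackets on a semisimple orbit}

The results of this section are due to \cite{DGS} and \cite{Do}. The use of a
parabolic set of roots follows \cite{EV} and \cite{Do}.

An invariant bivector field $f$ is determined by its value at $o$. This value
has weight zero, so
\[
f(o)=\sum_{\alpha\in\Omega_M}c_\alpha E_\alpha\ot E_{-\alpha},
\qquad c_{-\alpha}=-c_\alpha .
\]
Such a tensor is $\lf$ invariant when the operator
$E_\alpha\mapsto c_\alpha E_\alpha$ on $\mm$ commutes with $\lf$, that is, when
\begin{equation}\label{inv}
c_\alpha=c_\beta\quad\text{whenever}\quad\alpha-\beta\in\Omega_\Gamma .
\end{equation}

\begin{propn}\label{eqs}
An invariant field $f$ lies in $X$ if and only if
\begin{equation}\label{triple}
(c_\alpha-1)(c_\beta-1)(c_\gamma-1)=(c_\alpha+1)(c_\beta+1)(c_\gamma+1)
\end{equation}
for all $\alpha,\beta,\gamma\in\Omega_M$ with $\alpha+\beta+\gamma=0$.
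\end{propn}

\begin{proof}
The field $r_M+f$ is the projection of a field on $G$, namely the right
translate of $r$ plus the left translate of $f(o)$. Left and right invariant
vector fields commute and have opposite Lie brackets, and $\sch rr$ is
$G$ invariant. Hence $f\in X$ exactly when $\sch{f(o)}{f(o)}$ and $\sch rr$
have the same component in $\mm^{\ot3}$.

For a skew tensor $w=\sum w_\alpha E_\alpha\ot E_{-\alpha}$, the bracket
$\sch ww$ is a fixed multiple of
$[w_{12},w_{13}]+[w_{12},w_{23}]+[w_{13},w_{23}]$. The coefficient of
$E_\alpha\ot E_\beta\ot E_\gamma$ in this sum is
\[
([E_{-\alpha},E_{-\beta}],E_{-\gamma})\,
(w_\alpha w_\beta+w_\beta w_\gamma+w_\gamma w_\alpha).
\]
The first factor is nonzero exactly when $\alpha+\beta+\gamma=0$. In that case
the second factor is $-1$ for $w=r$. So the condition is
$c_\alpha c_\beta+c_\beta c_\gamma+c_\gamma c_\alpha=-1$, which is
(\ref{triple}).
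\end{proof}

Let $T=\operatorname{Hom}(\Lambda,\C^*)$, and write $s^\beta$ for the value of
$s\in T$ on $\beta$. If $s^\alpha\ne1$ for all $\alpha\in\Omega_M$, then the
numbers
\begin{equation}\label{cs}
c_\alpha=\frac{1+s^\alpha}{1-s^\alpha}
\end{equation}
satisfy (\ref{inv}) and (\ref{triple}). This embeds an open subset of $T$
in $X$.

\begin{propn}\label{dense}
The points (\ref{cs}) are dense in $X$. In particular, $X$ is irreducible of
dimension $k$.
\end{propn}

\begin{proof}
Let $f\in X$. Put $z_\alpha=(c_\alpha-1)/(c_\alpha+1)\in\C\cup\{\infty\}$ for
$\alpha\in\Omega_M$, and $z_\alpha=1$ for $\alpha\in\Omega_\Gamma$. Then
$z_{-\alpha}=1/z_\alpha$, and $z_\alpha\neq1$ on $\Omega_M$. By (\ref{inv}) and
(\ref{triple}),
\begin{equation}\label{mult}
z_{\alpha+\beta}=z_\alpha z_\beta\qquad
\text{if }\alpha,\beta,\alpha+\beta\in\Omega\text{ and }
z_\alpha,z_\beta\ne\infty .
\end{equation}
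So the roots with $z_\alpha\ne\infty$ form a closed set which meets every pair
$\pm\alpha$. Such a set contains a base $\alpha_1,\dots,\alpha_n$ of $\Omega$
\cite[Ch.~VI, \S1.7]{Bou}. A positive root $\alpha=\sum m_i\alpha_i$ for this
base is reached by adding simple roots one at a time, all partial sums being
roots. Hence $z_\alpha=\prod z_{\alpha_i}^{m_i}$, with $0^0=1$.

Replace each vanishing $z_{\alpha_i}$ by a small number $\epsilon\ne0$. This
defines a character $s_\epsilon$ of $\Z\Pi$ such that
$s_\epsilon^\alpha\to z_\alpha$ for every root as $\epsilon\to0$. The product
for a root in $\Omega_\Gamma$ has no vanishing factor, so $s_\epsilon\in T$.
The corresponding points (\ref{cs}) tend to $f$.
\end{proof}

The next proposition is not used in Sections 4 and 5. Let $v$ be the KKS
bracket of $M$. Its coefficients are $1/\lambda(\alpha)$, where
$\lambda:\Lambda\to\C$ is additive and is nonzero on all quasiroots. Following
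\cite{DGS}, call $M$ {\it good} if $X$ contains a line $f+\C v$.

\begin{propn}\label{good}
The following are equivalent:

a) $M$ is good;

b) the quasiroots form a root system $\{e_i-e_j\}$ of type $A_k$;

c) $\g$ has type $A_n$, or $\Pi\setminus\Gamma$ consists of one or two roots,
each with coefficient $1$ in the highest root.

In this case the lines in question are $\pm f_0+\C v$ for a single $f_0$.
\end{propn}

\begin{proof}
Assume b), and write $\lambda(e_i-e_j)=\lambda_i-\lambda_j$. Let $f_0$ have
coefficients $(\lambda_i+\lambda_j)/(\lambda_i-\lambda_j)$. For $f_0+\tau v$ we
get $z_{e_i-e_j}=(\tau+2\lambda_j)/(\tau+2\lambda_i)$, so (\ref{triple})
holds. This gives a).

Assume a). On the line $f+\tau v$ we have, for $\alpha\in\Omega_M$,
\begin{equation}\label{ab}
z_\alpha=\frac{\tau-a}{\tau-b},\qquad
a-b=2\lambda(\alpha),\quad a+b=-2\lambda(\alpha)c_\alpha ,
\end{equation}
where the $c_\alpha$ are the coefficients of $f$. By (\ref{mult}), the divisors
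$D(\alpha)=[a]-[b]$ of these functions extend to an additive map $D$ on
$\Lambda$. Order $\C$ lexicographically and choose a base of $\Omega$ on which
$\lambda\ge0$. Call its elements {\it marked} if $\lambda>0$ on them. The marked
roots give a basis of $\Lambda$.

Build the highest root by adding simple roots one at a time. Each marked root
adds a divisor $[a]-[b]$ with $a>b$, and the sum must keep this form. So the
divisors of the marked roots, counted with their multiplicities in the highest
root, form a chain $[a_0]-[a_1]$, $[a_1]-[a_2],\dots$ with $a_0>a_1>\cdots$.
Hence all these multiplicities are $1$, the map $D$ is injective, and it sends
every quasiroot to some $[a_i]-[a_j]$.

The sum over a connected part of the Dynkin diagram is a root. So two marked
nodes joined through unmarked ones are consecutive in the chain. As the diagram
is connected, all consecutive pairs are joined in this way, and so every
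$[a_i]-[a_j]$ with $i\ne j$ occurs. This gives b).

An automorphism of $A_k$ is a permutation up to sign. So, after renumbering the
$a_i$, we have $D(e_i-e_j)=\pm([a_i]-[a_j])$ in the notation of the first
paragraph. Now (\ref{ab}) gives $a_i=\pm2\lambda_i+\mathrm{const}$ and
$f\in\mp f_0+\C v$.

Clearly c) implies b). If b) holds, then $\Pi\setminus\Gamma$ gives a base of
$A_k$, so its elements have coefficient $1$ in the highest root. Outside type
$A_n$ there are at most two such nodes, except for the three end nodes of
$D_n$. These cannot all lie in $\Pi\setminus\Gamma$: the sum of any two of them
would be a quasiroot, which fails for a base of $A_3$.
\end{proof}

\section{A linear equation defined by the $R$-matrix}

We now take for $s$ the generic point of $T$. Thus we extend scalars, in each
order of $h$, to the field $\K$ of rational functions on $T$, and we regard
$s^\beta$ and the $c_\alpha$ of (\ref{cs}) as elements of $\K$. Note that
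$s^\beta\ne1$ for $\beta\ne0$. Operators act on distributions from the right,
and their subscripts indicate tensor factors.

Let $s$ also denote the operator which multiplies $\D_\beta$ by $s^\beta$, and
put $g=s\kappa$. Then $\delta g=\delta$. Since $R$ has weight zero, $g_1g_2$
commutes with $R_{12}$. We want to solve
\begin{equation}\label{lin}
B\,g_1R=B .
\end{equation}
Define $\Theta\in(U(\g)\ot U(\g))[[h]]$ by $(\kappa_1R)^{-1}=1-h\Theta$. Then
(\ref{lin}) becomes
\begin{equation}\label{lin2}
B(1-s_1)=hB\Theta .
\end{equation}
Let $Y$ be the operator which kills $\D_0$ and multiplies $\D_\beta$ by
$1/(1-s^\beta)$ for $\beta\ne0$. Put
\begin{equation}\label{B}
B=(\delta\ot\delta)\sum_{n\ge0}(h\Theta Y_1)^n .
\end{equation}

\begin{propn}\label{sol}
a) $B-\delta\ot\delta$ is a sum of terms of degrees $(\beta,-\beta)$ with
$\beta>0$, and
\begin{equation}\label{first}
B=\delta\ot\delta+h\sum_{\alpha\in\Omega_M\cap\Omega^+}
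(1+c_\alpha)\,\delta E_\alpha\ot\delta E_{-\alpha}+O(h^2).
\end{equation}

b) $B$ satisfies (\ref{lin}).

c) $B\Delta_h(x)=\varepsilon(x)B$ for all $x\in\Ul$.
\end{propn}

\begin{proof}
a) Like $R$, the element $\Theta$ is a sum of terms of degrees $(\beta,-\beta)$
with $\beta\ge0$, and $Y$ kills degree zero. For (\ref{first}), note that
$\Theta=H\ot1+\omega+r+O(h)$, that $\delta\,\lf=0$, and that
$2/(1-s^\alpha)=1+c_\alpha$.

b) By (\ref{R0}), the part of $\Theta$ of degree $(0,0)$ kills
$\delta\ot\delta$. So by a) all terms of $B\Theta$ have positive first degree,
and $Y_1(1-s_1)$ is the identity on them. Multiplying
$B=\delta\ot\delta+hB\Theta Y_1$ by $1-s_1$ gives (\ref{lin2}).

c) Let $I$ be the space of all elements with this invariance property. It
contains $\delta\ot\delta$. It is stable under $Y_1$, because $\Ul$ has degree
zero. It remains to see that $I$ is stable under $h\Theta$, and for this we show
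that $I\kappa_1R=I$.

By the antipode axiom, $\xi\in I$ if and only if
$\xi(x\ot1)=\xi(1\ot Sx)$ for all $x\in\Ul$. Invariance for $\Delta_h^{\op}$ is
the same condition with $S^{-1}$ in place of $S$. Since
$\kappa x=S^{-2}(x)\kappa$, we have $\xi\in I$ if and only if $\xi\kappa_1$ is
invariant for $\Delta_h^{\op}$. Since $R\Delta_h=\Delta_h^{\op}R$, this holds if
and only if $\xi\kappa_1R\in I$.
\end{proof}

By Lemma \ref{point}, $B=\delta\mu$ for a unique invariant series
$\mu=\sum h^n\mu_n$ of bidifferential operators with coefficients in $\K$, and
$\mu_0(a,b)=ab$.

\begin{propn}\label{ass}
The product $\mu$ is associative, with unit $1$.
\end{propn}

\begin{proof}
Distributions of nonzero degree vanish on constants, so
$B(1,a)=B(a,1)=\delta(a)$. By Lemma \ref{point} a), the function $1$ is a unit.
By the same lemma, associativity amounts to the equality of
\[
B'=B\circ(\mu\ot\id)\qquad\text{and}\qquad B''=B\circ(\id\ot\mu).
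\]

The map $\xi\mapsto\xi\mu$ from $\D$ to $(\D\ot\D)[[h]]$ is a homomorphism of
$\Uh$-modules. Hence it preserves degrees and carries $g$ to $g_1g_2$. Apply it
to the first and to the second factor in (\ref{lin}). By (Q2) we get
\[
B'K'=B',\quad K'=g_1g_2R_{13}R_{23};\qquad\quad
B''K''=B'',\quad K''=g_1R_{13}R_{12}.
\]
The two operators commute, by the Yang-Baxter equation:
\[
K'K''=g_1g_2R_{13}\,g_1\,R_{23}R_{13}R_{12}
=g_1g_2R_{13}\,g_1\,R_{12}R_{13}R_{23}=K''K' .
\]

Let $\pi_i$ be the projection onto degree zero in the $i$-th factor. All the
tensors below have total degree zero. On such tensors $K'\equiv s_3^{-1}$ and
$K''\equiv s_1$ modulo $h$. Since $s^\beta\neq1$ for $\beta\neq0$, we obtain:
\begin{itemize}
\item[$(*)$] if $Z\ne0$ is fixed by $K'$ (respectively $K''$), then its lowest
nonzero coefficient in $h$ is fixed by $\pi_3$ (respectively $\pi_1$).
\end{itemize}

By Proposition \ref{sol} a), $B'$ is $B\ot\delta$ plus terms of negative third
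degree, and $B''$ is $\delta\ot B$ plus terms of positive first degree. Every
term of $R_{13}-R^0_{13}$ raises the first degree and lowers the third. So
(\ref{R0}) and (\ref{lin}) give
\begin{align*}
B'K''\pi_3&=(Bg_1R)\ot\delta=B\ot\delta=B'\pi_3,\\
B''K'\pi_1&=\delta\ot(Bg_1R)=\delta\ot B=B''\pi_1 .
\end{align*}
Thus $B'K''-B'$ is killed by $\pi_3$. It is also fixed by $K'$, because the
operators commute, so it is zero by $(*)$. In the same way $B''K'=B''$.

Therefore $B'-B''$ is fixed by both operators. It is killed by $\pi_1\pi_3$,
since this projection sends both $B'$ and $B''$ to $\delta\ot\delta\ot\delta$.
By $(*)$ it is zero.
\end{proof}

\section{Quantization with one and with two parameters}

Let $P_n\subset\K$ be the space of polynomials of degree at most $n$ in the
functions $c_\alpha$, $\alpha\in\Omega_M$. Then $P_iP_j\subset P_{i+j}$, and
$\widehat P=\prod_n h^nP_n$ is a subring of $\K[[h]]$ containing $\C[[h]]$.

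\begin{propn}\label{poly}
The coefficients of $\mu_n$ lie in $P_n$.
\end{propn}

\begin{proof}
Let $V\subset\A$ be the space of linear functions on $M\subset\g^*$. It is a
copy of the adjoint representation. Its annihilator $V^\perp\subset\D$ is a
graded submodule, and it contains $\D_\beta$ unless $\beta$ is zero or a
quasiroot. So on $\D/V^\perp$ the eigenvalues of $Y$ are among $0$ and the
$(1+c_\alpha)/2$, which lie in $P_1$. In (\ref{B}) each $Y$ comes with a factor
$h$. Hence $B(a,b)\in\widehat P$ for $a\in V$ and $b\in\A$. As $V$ is a
submodule, it follows that
\begin{equation}\label{taylor}
\delta u\,\mu(a,b)=B\bigl(\Delta_h(u)(a\ot b)\bigr)\in\widehat P,
\qquad a\in V,\quad b\in\A,\quad u\in U(\g).
\end{equation}

We argue by induction on $n$, the case $n=0$ being clear. Let $\ell:\K\to\C$ be
any linear functional which vanishes on $P_n$, and let $\nu$ be the
bidifferential operator obtained by applying $\ell$ to the coefficients of
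$\mu_n$. We must show that $\nu=0$. By (\ref{taylor}), for $a\in V$ the function
$\nu(a,b)$ has zero Taylor series at $o$. So $\nu(V,\A)=0$.

Take the coefficient of $h^n$ in the associativity identity. The terms that
compose $\mu_i$ with $\mu_{n-i}$ for $0<i<n$ have coefficients in $P_n$, by the
induction hypothesis. So $\ell$ kills them, and what remains is
\[
\nu(ab,b')+\nu(a,b)\,b'=\nu(a,bb')+a\,\nu(b,b').
\]
For $a\in V$ this says that $\nu(ab,b')=a\,\nu(b,b')$. We have $\nu(1,b')=0$,
since $1$ is the unit, and $V$ generates the algebra $\A$. Hence $\nu=0$.
\end{proof}

\begin{rem}
For $\g=sl(2)$ the first cancellation is in the coefficient of
$h^2\,\delta E_\alpha^2\ot\delta E_{-\alpha}^2$ in (\ref{B}), which is
\[
\frac{4}{(1-s^\alpha)(1-s^{2\alpha})}-\frac{2}{1-s^{2\alpha}}
=\frac{2}{(1-s^\alpha)^2}=\frac{(1+c_\alpha)^2}{2}.
\]
\end{rem}

\begin{thm}\label{main}
Let $M$ be any semisimple orbit in $\g^*$, and let $f$ be any $G$ invariant
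bracket on $M$ with $\sch ff=-\varphi_M$.

a) There is a $\Uh$ invariant quantization $\mu_h$ of $\A$ with Poisson bracket
$r_M+f$.

b) Let $v$ be a $G$ invariant bracket with $\sch fv=\sch vv=0$. Then there is a
$\Uh$ invariant two parameter quantization $\mu_{t,h}$ with brackets $r_M+f$
along $h$ and $v$ along $t$. Moreover $\mu_{0,h}=\mu_h$, and $\mu_{t,0}$ is a
$G$ invariant quantization of $v$.
\end{thm}

\begin{proof}
a) By Proposition \ref{dense}, every polynomial relation among the
$c_\alpha\in\K$ holds on all of $X$. So by Proposition \ref{poly} we may
evaluate $\mu_n$ at any $f\in X$, and $\mu_h=\sum h^n\mu_n(f)$ is again an
invariant quantization. By (\ref{first}), the value of its bracket at $o$ is
\[
\sum_{\alpha\in\Omega_M\cap\Omega^+}(1+c_\alpha)\,E_\alpha\wedge E_{-\alpha}
=r_M(o)+f(o).
\]
By Proposition \ref{form}, the bracket is $r_M+f$.

b) The line $f+\tau v$ lies in $X$ by Remark \ref{pencil}. By Proposition
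\ref{poly}, $\mu_n(f+\tau v)$ is a polynomial in $\tau$ of degree at most $n$.
Therefore $h^n\mu_n(f+(t/h)v)$ is a homogeneous polynomial of degree $n$ in $t$
and $h$, and
\[
\mu_{t,h}=\sum_{n\ge0}h^n\mu_n\Bigl(f+\frac th\,v\Bigr)
\]
is a power series in $t$ and $h$. By a), associativity, the unit axiom and
invariance hold in each order as polynomial identities in $\tau$. So they hold
for $\mu_{t,h}$. The linear term of the commutator is $h(r_M+f)+tv$. Finally,
$\Delta_h\equiv\Delta$ modulo $h$, so $\mu_{t,0}$ is $G$ invariant.
\end{proof}

By Proposition \ref{form} and Remark \ref{pencil}, the hypotheses on $f$ and $v$
are also necessary. When $v$ is the KKS bracket, part b) applies to all the
orbits and pairs listed in Proposition \ref{good}.

\begin{rem}
In \cite{DGS} the results are stated for $\bar\mu=\mu F$. This product is
$G$ invariant, and it is associative up to the associator determined by $F$.
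There $\Uh$ is identified with $U(\g)[[h]]$ in such a way that
$F=1-\frac h2r+O(h^2)$ in our sign convention, and the linear term of $\bar\mu$
is $\frac12(hf+tv)$.

Our products can be put in this form. Two identifications differ by conjugation
with an element $u\equiv1\pmod h$. Conjugating $\mu$ by the differential
operator $u$ preserves Propositions \ref{ass} and \ref{poly} and the bracket.
The coefficient of $h$ in $\bar\mu$ is then $\frac12f$ plus a symmetric
invariant Hochschild cocycle with coefficients in $P_1$. Such a cocycle is the
coboundary of a differential operator $Q$. We can take $Q$ invariant, because
$L$ is reductive, and with coefficients in $P_1$, by linearity. Conjugation by
$1+hQ$ removes the cocycle and preserves invariance and the degree bound. The
substitutions made in Theorem \ref{main} now give the linear terms $\frac h2f$
and $\frac12(hf+tv)$.
\end{rem}

\end{document}
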